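\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Adjunction and extensions of paracanonical curves of genus $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreyer and Truong showed that the surfaces in $\PP^5$ which extend a general paracanonical curve of genus $6$ form $26$ families, and that one Enriques surface has to be added for a general Prym canonical curve. Their proof depends on computer algebra. We give a proof by hand, in which the rational extensions, singular or not, are read off from the second adjoint linear system.
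\end{abstract}

\maketitle

\section{Introduction}

Which varieties of codimension three have the Betti table
$$
\begin{matrix}
   & 0 & 1 & 2 & 3\\ \hline
0: & 1 & . & . & .\\
1: & . & . & . & .\\
2: & . & 10 & 15 & 6
\end{matrix}
$$
is a case of a question of Ahn, Han and Kwak \cite{AHK}. A general paracanonical curve $C\subset\PP^4$ of genus $6$ has this table and passes it on to its extensions. This led Schreyer and Truong to the following result \cite[Theorem 3.2]{ST}, which is our Theorem \ref{main}. \medskip

{\it The surfaces $Y\subset\PP^5$, other than cones, which extend a general paracanonical curve of genus $6$ fall into exactly $26$ families: one with $K_Y^2=-5$, five with $K_Y^2=-4$, and twenty single surfaces with $K_Y^2=-3$. For a general Prym canonical curve there is exactly one more extension, a Fano polarized Enriques surface.} \medskip

In \cite{ST} the $26$ families are constructed geometrically, and the Enriques surface is taken from Verra \cite{Verra}. That nothing else occurs is decided by machine: an obstruction ideal is decomposed with Macaulay2 in examples over a finite field, and semi-continuity is applied.

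We replace this computation by two observations. First, if the desingularization $X$ of an extension is rational, then $|2K_X+C|$ has $m=K_X^2+6$ sections, and the $(-1)$-lines of $X$ cut a divisor $\Gamma$ on $C$. Counting quadrics twice gives $\deg\Gamma=\binom{6-m}{2}$, and this identifies $X$. Second, the twenty trisecants of a Prym canonical curve on a general Enriques surface are cut out by the twenty plane cubics of the surface. Three of them suffice to reconstruct the surface, and their mutual position excludes $m=4,5$.

The $26$ families, and the role of the quintic del Pezzo surface, the five $g^1_4$'s and the difference map, are due to \cite{ST}. Smooth surfaces with the Betti table above were classified by Truong \cite{Truong} with the adjunction process of \cite{SVdV}. We use the same process, but have to allow singularities. Our upper bound for $\deg\Gamma$ is an instance of the secant bound of Ahn and Kwak \cite{AK}. Existence and uniqueness of the Enriques surface are theorems of Verra \cite{Verra} and of Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK}. We reprove both, using the classical model of the K3 cover in $(\PP^1)^3$, a variant of the Enriques sextic. Besides standard facts on curves and surfaces, we quote one irreducibility theorem for moduli of Enriques surfaces \cite{GH,Knutsen}. It enters only in the construction of the twenty rational surfaces in the Prym case.

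Section \ref{adj} contains the adjunction argument, and Section \ref{enr} treats trisecants and Enriques surfaces. The main theorem follows in Section \ref{para}, except for the smoothness of the general members, which is checked in Section \ref{smooth}. \medskip

The ground field is $\CC$. In proofs, a general object may be chosen outside countably many proper closed subsets. This is harmless: extensions are parametrized by a scheme of finite type, so the conclusion of Theorem \ref{main} is a constructible condition on the embedded curve.

\section{Extensions and adjunction}\label{adj}

Let $C$ be a smooth curve of genus $6$, let $\eta\in\Pic^0(C)$ be non-trivial, and put
$$L=K_C+\eta,\qquad L'=K_C-\eta.$$
Unless stated otherwise, $(C,\eta)$ is general, either among all pairs (the \emph{paracanonical case}, $21$ moduli) or among those with $2\eta=0$ (the \emph{Prym case}, $15$ moduli). We use the following known properties.

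\begin{enumerate}
\item[(C1)] $C$ has a simple Jacobian and gonality four. Its canonical model is cut out by quadrics and lies on exactly one quintic del Pezzo surface $D_5$, even if singular ones are allowed. This surface is smooth, and $C\in|-2K_{D_5}|$. There are five pencils $A$ of degree four. For each of them $|A|\times|K_C-A|$ places $C\subset D_5$ in a Segre threefold $\Sigma=\PP^1\times\PP^2\subset\PP^5$, in which $D_5$ has bidegree $(1,2)$. See \cite{Sch,SB}.
\item[(C2)] $\eta$ is not a difference of two effective divisors of degree two, so $L$ and $L'$ embed $C$ in $\PP^4$. Both images lie on no quadric and are projectively normal.
\end{enumerate}
Property (C2) is open, so it is enough to check it in the Prym case. There a relation $\eta\sim p+q-r-s$ would give a pencil $A$ which is not simply ramified. The map $\Sym^2H^0(L)\to H^0(2L)$ is bijective, being the codifferential of the generically finite Prym map \cite{Beauville}. As $H^1(L)=0$, the ideal sheaf is $3$-regular, and projective normality follows.

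Embed $C$ by $L$ in the hyperplane $\{t=0\}\subset\PP^5$. An \emph{extension} is an integral surface $Y\subset\PP^5$, not a cone, whose homogeneous coordinate ring satisfies $S_Y/(t)=S_C$. We identify extensions that differ by a projectivity fixing the hyperplane pointwise. These projectivities form a connected group of dimension six. It acts with finite stabilizers, because a surface invariant under a one-parameter subgroup is a cone. A \emph{family} is an irreducible component of the locus of extensions in the Hilbert scheme, and its dimension is counted modulo this group.

\begin{lem}\label{construct}
Let $S$ be an integral projective surface with $H^1(\sO_S)=0$ containing $C$ in its smooth locus, and let $\Gamma\in|\sO_C(C)-L|$, possibly $\Gamma=0$. Then $|\sI_\Gamma(C)|$ maps $S$ birationally onto a surface $Y=Y(S,\Gamma)\subset\PP^5$ with $S_Y/(t)=S_C$. If the strict transform of $C$ is ample on the blow-up $X$ of $S$ in $\Gamma$, then $Y\cong X$.
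\end{lem}

\begin{proof}
On $X$ we have $\sO_C(C)=L$ and $H^1(\sO_X)=0$. Let $R=\bigoplus H^0(X,nC)$, and let $t$ be the equation of $C$. Then $R/(t)$ is a subring of $\bigoplus H^0(C,nL)=S_C$ containing the part of degree one, so it is all of $S_C$. Hence $R$ is generated in degree one, $|C|$ has no base points, and $Y=\Proj R$.
\end{proof}

Since its Hilbert function is fixed, $Y(S,\Gamma)$ varies flatly with $(S,\Gamma)$. We also recall two standard facts about a nef class $N$ on a smooth rational surface.

\begin{enumerate}
\item[(A1)] If $N^2>0$, then $h^0(K+N)=1+\frac12N(N+K)$ by Kawamata--Viehweg vanishing. If this number is positive, then $K+N$ can be negative only on $(-1)$-curves orthogonal to $N$. So it becomes nef after such curves have been contracted until none is left.
\item[(A2)] If $(N^2,NK)=(0,-2)$, then $|N|$ is a base point free pencil. If $(N^2,NK)=(1,-3)$, then $|N|$ defines a birational morphism onto $\PP^2$. (Riemann--Roch provides the sections, and the Hodge index theorem excludes a fixed part.)
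\end{enumerate}

\begin{thm}\label{adjunction}
Let $X$ be the minimal desingularization of an extension $Y$. Either $X$ is an Enriques surface and $\eta=K_X|_C$, or $X$ is rational and $m=K_X^2+6$ lies between $1$ and $5$. In the second case $Y=Y(S,\Gamma)$, where $S$ is a smooth rational surface with a nef class $M$ such that
$$C\sim M-2K_S,\qquad h^0(M)=m,\qquad L'\sim M|_C+\Gamma,\qquad \deg\Gamma=\binom{6-m}{2}.$$
Restriction embeds $H^0(M)$ in $H^0(L'-\Gamma)$, and the invariants are as follows.
$$
\begin{array}{c|rrrrr}
m&1&2&3&4&5\\ \hline
\deg\Gamma&10&6&3&1&0\\
M^2&0&0&1&3&6\\
MK_S&0&-2&-3&-3&-2\\
K_S^2&5&2&0&-1&-1
\end{array}
$$
\end{thm}

\begin{proof}
The surface $Y$ is arithmetically Cohen--Macaulay and smooth along the ample divisor $C$. So it is normal, $H^1(\sO_Y)=0$ and $h^0(\sO_Y(1))=6$. Let $H$ be the class of $C$ on $X$ and $K=K_X$. Then $H^2=10$ and $K|_C=-\eta$, so $HK=0$.

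Suppose that a positive multiple of $K$ is effective. It is supported on exceptional curves of $X\to Y$, on which $K$ is non-negative. Thus $K^2\ge0$, and $K$ is numerically trivial by the Hodge index theorem. Now $6=h^0(H)=\chi(\sO_X)+5$ shows that $X$ is an Enriques surface.

Suppose that $X$ is ruled over an irrational curve. Since its Jacobian is simple, $C$ is a section, and the fibres map to lines. The ruling does not descend to a retraction $Y\to C$, because $H^1(\sO_Y)=0$. So some exceptional curve meets all fibres, and $Y$ is a cone, which is excluded.

So let $X$ be rational. Then $K^2\le-1$ by the Hodge index theorem. The class $H_1=K+H$ is nef by (A1), and $|H_1|$ cuts out the complete canonical system on $C$. As $X$ does not dominate $C$, its image under $|H_1|$ is a surface in $\PP^5$, of degree at most $H_1^2=m+4$. This degree is not four, since such a surface would lie on all six quadrics through the canonical curve. Hence $1\le m\le5$.

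By (A1), $h^0(K+H_1)=m$. Contract $(-1)$-curves orthogonal to $H_1$, say $b$ of them, to reach a surface $S$ on which $M=K_S+H_1$ is nef. At each step $C\sim H_1-K$ meets the contracted curve once. So $C$ embeds in $S$, and the total exceptional divisors cut a divisor $\Gamma$ of degree $b$ on $C$ with $Y=Y(S,\Gamma)$. Restricting $2K+H$ to $C$ gives $L'\sim M|_C+\Gamma$. As $M-C\sim2K_S$ is not effective, $H^0(M)$ embeds in $H^0(L'-\Gamma)$. From $(2K+H)^2=4m-14$ and $MC=10-b$ we get
$$M^2=4m-14+b,\qquad MK_S=2m-12+b,\qquad K_S^2=m-6+b.$$

It remains to find $b$. Embed $C$ by $L'$. It lies on no quadric, so $\Sym^2H^0(M)$ injects into $H^0(2M)$. Applying (A1) to $M+H_1$ gives
$$\binom{m+1}{2}\le h^0(2M)=6m-15+b,\qquad\text{that is,}\qquad b\ge\binom{6-m}{2}.$$
On the other hand, $\Gamma$ lies in the subspace $\PP^{4-m}$ cut out by $H^0(M)$. It imposes independent conditions on quadrics, because $C$ is projectively normal and $H^1(2L'-\Gamma)=H^1(L'+M|_C)=0$. Hence $b\le\binom{6-m}{2}$.
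\end{proof}

\section{Trisecants and Enriques surfaces}\label{enr}

An effective divisor $\Gamma$ of degree three is a \emph{trisecant} if $h^0(L'-\Gamma)\ge3$. By Riemann--Roch this means that $\Gamma+\eta\sim D$ with $D$ effective. So trisecants correspond to the points over $\eta$ of the difference map
$$\nu\colon C^{(3)}\times C^{(3)}\to\Pic^0(C),\qquad(D,\Gamma)\mapsto D-\Gamma,$$
which has degree $20$ \cite[Chapter V, Exercises D]{ACGH}. The image of its differential is the annihilator of $H^0(K_C-D)\cap H^0(K_C-\Gamma)$. Hence $\nu$ is \'etale at $(D,\Gamma)$ if
\begin{equation}\label{etale}
D\cap\Gamma=\emptyset\quad\text{and}\quad h^0(K_C-D-\Gamma)=0.
\end{equation}
Note that $K_C-D-\Gamma\sim L'-2\Gamma$.

Enriques surfaces have ten moduli, and those containing a smooth rational curve have nine \cite{Namikawa}. Let $Z$ be \emph{unnodal}, that is, without such a curve. Effective divisors on $Z$ are nef, so by Riemann--Roch
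\begin{equation}\label{acyclic}
\text{a line bundle of square $-2$ on $Z$ has no cohomology.}
\end{equation}
We recall from \cite{Cossec,CD} that $Z$ has \emph{Fano polarizations}: ample classes $H$ with $H^2=10$ and $HF\ge3$ for all half-fibres $F$ of elliptic pencils. Such an $H$ is very ample, and the half-fibres of degree three form ten pairs $F_i$ and $F_i'\sim F_i+K_Z$. They are irreducible plane cubics with $F_i\cap F_i'=\emptyset$ and $F_iF_j=1$ for $i\ne j$. Together with $H$ they generate $\Num(Z)$.

\begin{lem}\label{cubics}
\begin{enumerate}[$1)$]
\item The planes of two of the twenty cubics meet only where the cubics do, and no three of the cubics have a common point.
\item Let $C\in|H|$ be any smooth curve and $\eta=K_Z|_C$. Then $\nu^{-1}(\eta)$ consists of the twenty points $(F_i'|_C,F_i|_C)$ and $(F_i|_C,F_i'|_C)$, and they all satisfy \eqref{etale}.
\end{enumerate}
\end{lem}

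\begin{proof}
1) The class $H-F_1-F_1'$ has square $-2$, so the planes of $F_1$ and $F_1'$ are disjoint. The class $H-F_1-F_2$ has square $0$ and degree $4<6$, so it is the class of a half-fibre and has only one section. Thus the planes of $F_1$ and $F_2$ meet in a single point, which must be $F_1\cap F_2$. If $F_3$ passed through this point, $\sO_{F_1}(F_2-F_3)$ would be trivial. But it has no cohomology, since $F_2-F_3$ and $F_2-F_3-F_1$ have square $-2$.

2) The twenty points are distinct, since two of the cubics have intersection number at most one. At such a point $K_C-D-\Gamma=(H-2F_i)|_C$. This bundle has no sections: $H^0(H-2F_i)=0$ by \eqref{acyclic}, and $H^1(-2F_i)=0$ because $|2F_i|$ contains a smooth connected curve. So $\nu$ is \'etale at these points, and their neighbourhoods contain all of a nearby general fibre. Every point over $\eta$ is a limit of points of general fibres, hence is one of the twenty.
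\end{proof}

\begin{prop}\label{unique}
Let $C\in|H|$ be general. Suppose that $C$ is also a Fano polarization of an unnodal Enriques surface $Z'$, with $K_{Z'}|_C=K_Z|_C$. Then there is an isomorphism $Z'\to Z$ which is the identity on $C$.
\end{prop}

\begin{proof}
Let $\pi\colon\widetilde Z\to Z$ be the K3 cover and $\widetilde C=\pi^{-1}(C)$. For $i=1,2,3$ let $w_i\colon\widetilde Z\to\PP^1$ be a function with divisor $\pi^*(F_i'-F_i)$. The covering involution changes its sign. Consider
$$w=(w_1,w_2,w_3)\colon\widetilde Z\to W\subset(\PP^1)^3,$$
where $W$ is the image. Since $\pi^*F_i\cdot\pi^*F_j=2$, either $w$ is birational and $W$ has tridegree $(2,2,2)$, or $W$ has tridegree $(1,1,1)$. In the second case $w_3$ is a quotient of two bilinear forms in $w_1,w_2$, so $\pi^*(F_1+F_2-F_3)$ is effective. But $F_1+F_2-F_3$ has square $-2$, and \eqref{acyclic} implies that the pull-back of such a class has no sections. So $w$ is birational.

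By Lemma \ref{cubics}, the cubics of $Z'$ cut the same ten pairs of divisors on $C$ as those of $Z$. We can therefore construct $w'\colon\widetilde Z'\to W'$ in the same way and scale it so that $w'=w$ on $\widetilde C$. If $W'\ne W$, then $w^*W'$ is a divisor containing $\widetilde C$, so the pull-back of $2(F_1+F_2+F_3)-H$ is effective. This is impossible, since the square of this class is $24-36+10=-2$.

Hence $W'=W$, and $w^{-1}w'$ is a birational map of K3 surfaces, thus an isomorphism. It commutes with the involutions. It is the identity on $\widetilde C$, because $w$ is invertible at the generic point of $\widetilde C$ for general $C$.
\end{proof}

\begin{cor}\label{twenty}
\begin{enumerate}[$1)$]
\item A general Prym curve lies on exactly one Enriques surface $Z$ with $K_Z|_C=\eta$. This surface is unnodal, and $C$ is a Fano polarization.
\item In both the paracanonical and the Prym case there are exactly twenty trisecants $\Gamma$. They are pairwise disjoint and satisfy $h^0(L'-2\Gamma)=0$.
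\end{enumerate}
\end{cor}

\begin{proof}
Fano polarized pairs $(Z,C)$ have $10+5$ moduli. By Proposition \ref{unique} they map generically finitely to the irreducible $15$-dimensional space of Prym curves, so they dominate it. Pairs on nodal surfaces have at most $14$ moduli and do not. On any unnodal surface containing our general Prym curve with $K_Z|_C=\eta$, the curve is ample, hence very ample by Lemma \ref{construct}, hence a Fano polarization. So Proposition \ref{unique} gives 1).

In the Prym case 2) follows from Lemma \ref{cubics}, since a general $C\in|H|$ avoids the intersection points of the cubics. As $\nu$ is proper, and \'etale over $\eta$, the assertions persist for nearby pairs $(C,\eta)$.
\end{proof}

\begin{lem}\label{mono}
Monodromy permutes the twenty trisecants of a general Prym curve transitively.
\end{lem}

\begin{proof}
It suffices to show that the triples $(Z,H,F)$, with $F$ one of the twenty cubics, form an irreducible family. We use the following theorem. Enriques surfaces with an ample numerical class in a fixed orbit of the isometry group form an irreducible moduli space \cite{GH}. Its double cover, which parametrizes the two line bundles in this class, is irreducible unless the class is divisible by two \cite[Theorem 1.1]{Knutsen}.

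The pairs of numerical classes $([H],[F])$ form one orbit, since $H,F_1,\dots,F_{10}$ generate $\Num(Z)$. For $(a,c)=(1,1),(1,2),(2,1)$ the ample class $[aH+cF]$ is not divisible by two. It determines $[F]$, as the half-fibre class of least degree, and hence $[H]$. So the numerical triples form an irreducible space. Our triples form a $(\ZZ/2)^2$-cover of it, whose three intermediate double covers parametrize the line bundles $aH+cF$. These three covers are connected, so the whole cover is connected.
\end{proof}

\section{The extensions of a general curve}\label{para}

\begin{thm}\label{main}
Let $C\subset\PP^4$ be a general paracanonical or a general Prym canonical curve of genus $6$. The families of extensions of $C$ are exactly the following:
\begin{enumerate}[$1)$]
\item one family of dimension four with $K_Y^2=-5$;
\item five families of dimension two with $K_Y^2=-4$;
\item twenty single surfaces with $K_Y^2=-3$;
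\item in the Prym case only, a single Fano polarized Enriques surface.
\end{enumerate}
The general member of each family is smooth, and $K_Y^2$ refers to this member.
\end{thm}

\begin{proof}
Apply Theorem \ref{adjunction} to an extension $Y$. Enriques surfaces occur only for $2\eta=0$, and then Corollary \ref{twenty} and Lemma \ref{construct} give exactly the surface in 4). For rational $X$ we go through the values of $m$. \medskip

\emph{Case $m=1$.} Here $M$ is orthogonal to the big and nef class $M-K_S$, and $M^2=0$, so $M=0$. Thus $-K_S$ is nef of degree five, and the anticanonical model of $S$ contains the canonical curve. By (C1), $S=D_5$. So $Y$ is one of the extensions $Y(D_5,\Gamma)$ with $\Gamma\in|L'|\cong\PP^4$. \medskip

\emph{Case $m=2$.} By (A2), $|M|$ is a base point free pencil. It cuts out one of the five pencils $A$ on $C$. Riemann--Roch gives $h^0(L'-A)\ge1$, and two sections would give a determinantal quadric through the image of $C$ under $L'$. So $\Gamma$ is the unique member of $|L'-A|$.

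We claim that $-K_S$ is nef. We have $h^0(-K_S)\ge3$, and $-K_S-C$ is not effective, so $|-K_S|$ cuts out the base point free net $|K_C-A|$. A curve $R$ with $K_SR>0$ would be a fixed component, hence disjoint from $C$. Then $MR=2K_SR\ge2=-K_SM$. So the moving part of $|-K_S|$ would be orthogonal to $M$, hence a multiple of $M$. This is impossible, since its degree on $C$ is $6$, while $MC=4$.

Thus $S$ is a weak del Pezzo surface of degree two, and $|M|\times|-K_S|$ defines a morphism $S\to\Sigma$ whose image cycle has bidegree $(2,2)$. The morphism is birational onto its image $S'$, since $C$ lies on no divisor of bidegree $(1,1)$. By degree, $S'\cap D_5=C$.

The divisors of bidegree $(2,2)$ which cut out $C$ on $D_5$ form an affine plane: their equations are $f+\lambda g$, where $f$ is one of them, $g$ is the equation of $D_5$, and $\lambda$ has bidegree $(1,0)$. All of them are smooth along the ample divisor $C$, hence integral, and they satisfy $\sO_C(C)=2K_C-A=L+\Gamma$. The general one is smooth by Bertini's theorem. On both $S$ and $S'$ the curve $C$ is cut out by $g$, so $Y=Y(S',\Gamma)$. Hence the extensions with $m=2$ lie in five irreducible sets, each parametrized by an open part of an affine plane. \medskip

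\emph{Case $m=3$.} By (A2), $|M|$ defines a morphism $S\to\PP^2$ composed of nine blow-ups, with total exceptional divisors $E_i$, and $C\sim7M-2\sum E_i$. The divisor $\Gamma$ is a trisecant, and $|M|$ cuts out the complete net $|L'-\Gamma|$. So $S$ is obtained by blowing up double points of the plane septic defined by this net until it is smooth. Hence $\Gamma$ determines $Y$.

Conversely, for each of the twenty trisecants the septic has nine nodes, by Proposition \ref{ample} below. On their blow-up $S$ we have $\sO_C(C)=2K_C-M|_C=L+\Gamma$, so the extension $Y(S,\Gamma)$ exists. \medskip

\emph{The case $m=4$ does not occur.} Here $\Gamma$ is a point $p$. Apply (A1) to $M$. After the contractions, $K+M$ is nef and orthogonal to $M$, hence zero. So $K^2$ rises from $-1$ to $3$, and there are four contractions. Let $E_1,E_2$ be two of the total exceptional divisors. They have degree two on $C$, and Riemann--Roch gives
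$$h^0(M-E_i)\ge3,\qquad h^0(M-E_1-E_2)\ge2.$$
So $\Gamma_i=p+E_i|_C$ is a trisecant for $i=1,2$, and $h^0(L'-\Gamma_1-\Gamma_2)\ge1$. By Corollary \ref{twenty} the two trisecants are equal, as they share $p$. They are also different, as $h^0(L'-2\Gamma_1)=0$. This is absurd. \medskip

\emph{The case $m=5$ does not occur.} Here $S=X$, and $|M|$ cuts out the complete system $|L'|$. A $(-1)$-curve orthogonal to $M$ would meet $C$ in a divisor of degree two not separated by $|L'|$. So there is none, and $\ell=K_X+M$ is nef by (A1). Since $\ell^2=1$ and $\ell K_X=-3$, the surface $X$ is the plane blown up in ten possibly infinitely near points, with
$$M\sim4\ell-\sum E_i,\qquad C\sim10\ell-3\sum E_i.$$
Such pairs $(X,C)$ have at most $20+5-8=17$ moduli. This settles the paracanonical case.

In the Prym case put $\Gamma_i=E_i|_C$. Riemann--Roch gives $h^0(M-E_i)\ge3$ and $h^0(M-E_i-E_j)\ge1$. So, as before, the $\Gamma_i$ are ten different trisecants. They are cut out by ten of the cubics, say $G_1,\dots,G_{10}$, on the Enriques surface $Z\supset C$. Embed $Z$ by the Fano polarization $C+K_Z$. This embeds $C$ canonically, and $\Gamma_i$ spans the plane $P_i$ of $G_i$.

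Since $\ell|_C=K_C-2\eta=K_C$, the system $|\ell|$ defines a net of hyperplanes in this $\PP^5$, with base locus a plane $\Lambda$. The hyperplanes of the pencil $|\ell-E_i|$ contain $P_i$, so $\Lambda\cap P_i$ contains a line $l_i$. The line $l_1\subset\Lambda$ meets the nine others. By Lemma \ref{cubics} it does so in nine different points of the irreducible cubic $G_1$, a contradiction. \medskip

We have covered the locus of extensions by $26$ irreducible sets, or $27$ in the Prym case. By Proposition \ref{ample} their general members are smooth, with $K_Y^2=K_S^2-\deg\Gamma$ as stated in the rational cases. As $K_Y^2$ is constant in smooth families, no set lies in the closure of a set of another type. For a smooth rational member, the data $S$, $M$ and $\Gamma$ are recovered from $|K_Y+C|$ and $|2K_Y+C|$, so different parameters give different extensions. Hence two sets of the same type have the same dimension and no smooth member in common. So the closures of our sets are the irreducible components.
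\end{proof}

\section{Smooth members}\label{smooth}

\begin{prop}\label{ample}
For each of the twenty trisecants $\Gamma$, the net $|L'-\Gamma|$ maps $C$ birationally onto a septic with nine nodes. The extension $Y(S,\Gamma)$ is smooth in the following cases:
\begin{enumerate}[$1)$]
\item $S=D_5$, and $\Gamma\in|L'|$ is general;
\item $A$ is any of the five pencils, $S$ is a general divisor of bidegree $(2,2)$ through $C$, and $\Gamma\in|L'-A|$;
\item $\Gamma$ is any trisecant, and $S$ is the blow-up of the plane in the nine nodes.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the blow-up of $S$ in $\Gamma=\sum p_j$, with exceptional curves $E_j$. By Lemma \ref{construct} and Nakai's criterion, it suffices to show that $\Gamma$ is reduced and that no irreducible curve $R\subset X$ is disjoint from $C$. \medskip

1) Such a curve has class $R_1-\sum b_jE_j$ with $R_1\in\Pic(D_5)$ and $R_1|_C\sim\sum b_jp_j$. There are countably many relations of this kind, so this one holds identically on the variety of ordered hyperplane sections, which is irreducible by the uniform position theorem. Exchanging two points shows that all $b_j$ have the same value $\beta$, and $\beta>0$ because $C$ is ample on $D_5$. Thus $R\sim-\beta K_X+\rho$, with $\rho\in\Pic(D_5)$ orthogonal to the canonical class. The inequality
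$$-2\le R(R+K_X)=\rho^2-5\beta(\beta-1)$$
forces $\beta=1$ and $\rho^2\in\{0,-2\}$. So $\rho$ is zero or a root, hence a difference of two lines of $D_5$. Then $\eta=-\rho|_C$ contradicts (C2). \medskip

For $m=2,3$ we construct one Prym example, with $C$ not assumed general, and then deform it.

If $m=2$, let $S\subset\Sigma$ be a general divisor of bidegree $(2,2)$ and $M=\sO_S(1,0)$. If $m=3$, let $S$ be a Halphen surface: the blow-up of nine distinct points on a smooth plane cubic $\Delta$, such that the normal bundle of $\Delta$ in $S$ has order two. In that case let $M$ be the class of a line. A general $B\in|-2K_S|$ is a smooth irreducible curve, of genus three or one respectively. Choose a square root $N$ of $(M+B)|_B$; it has degree six or three. If $m=2$, then $N=K_B+\xi$ with $2\xi=M|_B$. We can take $h^0(\xi)=0$, since no translate of the theta divisor contains all $2$-torsion points. In both cases $N$ is very ample. Let $\Gamma\in|N|$ be general.

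As $H^1(S,M)=0$, some member of $|M+B|$ cuts out $2\Gamma$ on $B$. Together with $B+|M|$ it spans a linear system whose base points are the points of $\Gamma$, and which has members smooth at these points. Its general member $C$ is therefore smooth. It is connected of genus $6$, and $B|_C=2\Gamma$. So $\eta=-K_S|_C-\Gamma$ satisfies $2\eta=0$.

On $X$ we have $C\sim M+\widetilde B$, where $\widetilde B$ is the strict transform of $B$. A curve $R$ disjoint from $C$ is not $\widetilde B$ or an $E_j$, and so $MR=\widetilde BR=0$. But a curve on $S$ contracted by $|M|$ is smooth, has intersection number at least two with $B$, and contains at most one point of the general divisor $\Gamma$. So $R$ does not exist, and $C$ is ample on $X$. \medskip

2) In the example $h^0(K_C-\Gamma)=0$. Indeed, canonical divisors of $C$ are cut out by $|M-K_S|$. No member of this system contains $B$, as $M(M-K_S-B)<0$. So none contains $\Gamma$, as $(M-K_S)|_B-N=\xi$ is not effective. Hence $h^0(\Gamma)=1$. In particular $\eta\ne0$, and $\Gamma\in|K_C-M|_C-\eta|$ deforms with $(S,C,\eta)$. Ampleness persists under small deformations.

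The smooth pairs $C\subset S\subset\Sigma$ form an irreducible variety. Its general point consists of a general curve, one of its five pencils, and a general $S$ through it. The triples $(S,C,\eta)$ with arbitrary $\eta$ also form an irreducible variety, and so do those with $\eta$ of order two. For the monodromy on $\Pic^0(C)[2]$ is the simple group $\mathrm{Sp}_{12}(\FF_2)$, and marking one of the five pencils replaces it by a subgroup of index at most five, which is the whole group. So the example proves 2) in both cases. \medskip

3) In the example $C$ meets the nine exceptional curves transversally by Bertini's theorem, so its image in $\PP^2$ is a septic with nine nodes. Put $D=\Delta|_C$, so that $\eta=D-\Gamma$. We check \eqref{etale}. The divisors $D$ and $\Gamma$ are disjoint, because $\Delta$ and $B$ are. We have $K_C-D=M|_C$, and lines cut out the complete system since $h^1(2K_S)=h^1(-K_S)=0$. So we have to see that the three points of $\Gamma$ are not collinear. If they were collinear for general $\Gamma\in|N|$, then the projection of the plane sextic $B$ from a general point $p\in B$ would factor through the double cover defined by $|N-p|$. But this projection has degree five.

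Thus \eqref{etale} holds. It gives $h^0(D+\Gamma)=1$, so $\eta\ne0$. It also shows that $(D,\Gamma)$ deforms along every deformation of $(C,\eta)$, and the nine nodes and the ampleness persist. Hence the assertions hold for at least one trisecant of a general paracanonical curve, and for at least one trisecant of a general Prym curve. They then hold for all twenty: in the paracanonical case because the triples $(C,D,\Gamma)$ form an irreducible variety, and in the Prym case by Lemma \ref{mono}.
\end{proof}

\end{document}
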